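\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{R^*_{\textup{rec}}}
\newcommand{\Ra}{R^*_{\textup{rec,ave}}}
\newcommand{\Ru}{R_{\textup{u}}}

\begin{document}

\title{Closing the Factor-of-2 Gap in Large Cache Networks with Arbitrary Encoders and Interference-Cancelling Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shared-link caching network with $N$ files and $K$ users, each of whom can store a fraction $\mu$ of the database. For a large database, its rate-memory tradeoff is known in general only up to a factor of $2$. We remove this factor for large networks with no restriction on the placement or on the delivery: every cache and every broadcast message may be an arbitrary nonlinear function of the whole database. The only assumption is a combinatorial condition on the decoders, which we call rectangularity. It holds for linear decoders and, more generally, for decoders that cancel interference in one or several stages. Under this condition, the optimal peak and average rates both converge to $(1-\mu)/\mu$ as $K$ and $N$ grow, so uncoded prefetching is asymptotically optimal at every memory ratio. For fixed $K$ and large $N$, the rate is at least $(K-r)/(1+\sqrt r)^2$, where $r=K\mu$. These results follow from a new converse that holds for all codes and contains one penalty term, which measures how far the decoders are from being rectangular. Whether the penalty can be dropped remains open.
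\end{abstract}

\section{Introduction}

Memory at the edge of a network can be filled while the network is idle and then used to reduce traffic when it is busy. Maddah-Ali and Niesen \cite{mn} formulated this exchange for a server that holds $N$ files and broadcasts to $K$ users, each with a cache of $M$ files. Write $\mu=M/N$ and $r=K\mu$. For integer $r$, their scheme stores raw pieces of the files, broadcasts sums of pieces, and has rate $(K-r)/(r+1)$. This rate stays below $(1-\mu)/\mu$ however many users there are.

The central question about this network is whether a better placement can lower the rate when the database is large. No uncoded placement can \cite{wtp,exact}. For unrestricted codes, Yu, Maddah-Ali and Avestimehr \cite{factor2} showed that the possible gain is at most a factor of $2$ for large $N$, and that there is no gain if $K\le5$, if $r\le1$, or if the caches hold about half of the database or more. For many users and small $\mu$, however, their converse is close to $1/(2\mu)$, while the best achievable rate is close to $1/\mu$.

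In this paper we close this gap for all codes whose \emph{decoders} satisfy one condition. We call a decoder rectangular if, for each output, the pairs of message and cache content that produce this output form rectangles with no row or column in common. A user who extracts some function of the broadcast and removes from it some function of its cache has a rectangular decoder, whatever the two functions are. The encoders are left completely free. Caches may mix all files nonlinearly, and messages may depend nonlinearly on all files, requested or not. We prove that the optimal peak and average rates of such codes tend to $(1-\mu)/\mu$ as $K,N\to\infty$.

The proof develops two ideas. First, we split the database into layers according to how redundantly they are cached. A nonlinear placement has no bits or subspaces that could be sorted in this way, so the layers are auxiliary random variables, each solving an extremal problem. Second, we show that the part of a message which belongs to a layer of redundancy $\tau$ serves at most about $\tau$ users. This part need not exist as a function of the message. We replace it by a conditionally independent copy of the layer, and rectangularity is what makes the replacement lossless.

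We do not settle the problem for unrestricted decoders. Our converse applies to them, but with a penalty term. It shows that a code which beats uncoded prefetching by a constant factor in a large network must have decoders that are far from rectangular.

Section \ref{sec:sys} defines the problem and reviews earlier work, and Section \ref{sec:main} states the results. Section \ref{sec:char} derives the characterization from the general converse, which is proved in Section \ref{sec:conv}. The remaining proofs are in the appendices.

\section{System Model and Problem Formulation}\label{sec:sys}

We use the model of \cite{mn,factor2} and make the decoders explicit. We write $[n]=\{1,\dots,n\}$. All random variables take finitely many values. \emph{All entropies and mutual informations are measured in units of one file}, that is, divided by $F$.

\subsection{System Model}

The database $T=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\{0,1\}^F$. For $S\subseteq[N]$, let $W_S=(W_n)_{n\in S}$. A code has three parts.
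\begin{itemize}
\item \emph{Placement.} User $k\in[K]$ stores $Z_k$, a function of $T$ with at most $2^{MF}$ values. We assume $M=\mu N$ with $0<\mu<1$, and put $r=K\mu$.
\item \emph{Delivery.} For each demand $\bd=(d_1,\dots,d_K)\in[N]^K$, the server broadcasts $X_{\bd}$, a function of $T$ with at most $2^{R_{\bd}F}$ values.
\item \emph{Decoding.} User $k$ outputs $g_{\bd,k}(X_{\bd},Z_k)$, which is either an element of $\{0,1\}^F$ or a failure symbol.
\end{itemize}
The code has error $\epsilon$ if $\Pr[g_{\bd,k}(X_{\bd},Z_k)\ne W_{d_k}]\le\epsilon$ for all $\bd$ and $k$. Its peak rate is $\max_{\bd}R_{\bd}$. Its average rate is $\bar R=\E_{\bd}[R_{\bd}]$, where $\bd$ is uniform on $[N]^K$.

\subsection{Problem Definition}

\begin{definition}\label{def:rec}
For a decoder $g$, a message value $x$ and a file value $w$, the \emph{acceptance set} is
\begin{equation}
A_g(x,w)=\{z\mid g(x,z)=w\}.
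\end{equation}
The decoder is \emph{rectangular} if, for all $w,x,x'$, the sets $A_g(x,w)$ and $A_g(x',w)$ are equal or disjoint. Equivalently, for every file value $w$,
\begin{equation}\label{eq:rule}
g(x,z)=g(x,z')=g(x',z)=w\quad\Longrightarrow\quad g(x',z')=w.
\end{equation}
\end{definition}

The following decoders are rectangular.
\begin{enumerate}
\item \emph{Interference cancellation:} $g(x,z)=u(x)-v(z)$ in any abelian group, where $u$ and $v$ are arbitrary functions. This includes every linear decoder.
\item \emph{One-sided inversion:} $g(x,z)=\pi_z(u(x))$, where $u$ is arbitrary and each $\pi_z$ is injective. Here the first two equalities in (\ref{eq:rule}) give $u(x)=u(x')$. The same holds with the roles of $x$ and $z$ exchanged.
\item \emph{Successive decoding:} the file is recovered in parts, and each part is recovered by a rectangular decoder that may depend on the earlier parts. The acceptance set is then the intersection of the acceptance sets of the stages, and intersections preserve the property of being equal or disjoint.
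\end{enumerate}
An example that is not rectangular is the inner product $g(x,z)=\langle x,z\rangle$ of two vectors of length at least $2$.

Let $\Rp$ and $\Ra$ be the minimum peak and average rates of codes whose decoders are all rectangular. As in \cite{factor2}, we minimize over codes with error $\epsilon$, take the limit superior as $F\to\infty$, and then take the supremum over $\epsilon>0$. Our goal is to determine these rates in large networks.

To state a converse for all codes, we also need a measure of the failure of rectangularity.

\begin{definition}\label{def:defect}
For any code, let $P_{\bd,k}=A_{g_{\bd,k}}(X_{\bd},W_{d_k})$. This is a set-valued random variable and a function of $(X_{\bd},W_{d_k})$. The \emph{defect} of the code is
\begin{equation}
\Delta=\frac1K\sum_{k=1}^K\E_{\bd}\big[H(P_{\bd,k}\mid Z_k,W_{d_k})\big].
\end{equation}
\end{definition}

Here and below, entropies are computed for fixed $\bd$, and the expectation is taken afterwards.

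\subsection{Related Works}

The gap of $12$ in \cite{mn} was reduced in a series of papers, including \cite{gr,wbw}, and \cite{factor2} brought it to $2.00884$ in general and to $2$ for $N\ge K(K+1)/2$. For large $N$, the latter paper proves that the uncoded optimum cannot be improved when $r\le1$ or $r\ge\lceil(K-3)/2\rceil$. It is the closest earlier work, and we follow it in conditioning on the files requested by a subset of the users. To our knowledge, its factor of $2$ is still the best published general bound; see \cite{tun} for a recent account.

Tight converses are known under restrictions on the encoders, for example for uncoded placement \cite{wtp,exact}. Linear codes with $N=K=3$ are treated in \cite{caoxu,ft}, and row-wise placement in \cite{tun}. Coded placement does help when files are few and caches are small \cite{cfl,tc,gv}. In the related index coding problem, nonlinear codes can outperform all linear ones \cite{esg}, so linearity of the encoders cannot be taken for granted.

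For achievability we use the following known result.

\medskip
\noindent\textbf{Achievability \cite{mn,exact}.} There is a code with uncoded placement, whose messages and decoders are linear over $\mathbb F_2$, with peak rate $\Ru$. For integer $r$,
\begin{equation}
\Ru=\frac{\binom K{r+1}-\binom{K-\min\{K,N\}}{r+1}}{\binom Kr},
\end{equation}
which equals $(K-r)/(r+1)$ if $N\ge K$. For other $r$, the rate $\Ru$ is given by linear interpolation. For all parameters, $\Ru\le\frac{1-\mu}\mu\big(1-(1-\mu)^{\min\{K,N\}}\big)$ \cite[Sec.~IV-A]{factor2}. Since linear decoders are rectangular,
\begin{equation}\label{eq:ach}
\Ra\le\Rp\le\Ru\le\frac{1-\mu}\mu.
\end{equation}

Several of our tools come from elsewhere. The stability condition in Definition \ref{def:stable} is a Brascamp--Lieb inequality in entropy form \cite{cce,lccv}. Our layers are an entropic analogue of the Harder--Narasimhan filtration \cite{hn} and of the critical subspaces in \cite{bcct}. They are constructed by the convex envelope method of \cite{ww}. Conditionally independent copies are the device behind the inequality of Zhang and Yeung \cite{zy}. Condition (\ref{eq:rule}) says that each level set of $g$ is a difunctional relation \cite{riguet}. For an error-free code, it makes $P_{\bd,k}$ a common part of the message and the cache given the requested file, in the sense of \cite{gk}.

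\section{Main Results}\label{sec:main}

Our first theorem characterizes the tradeoff of large networks.

\begin{theorem}\label{th:main}
Fix $\mu\in(0,1)$, and allow arbitrary placement and delivery functions. For every number of users $K$, with $r=K\mu$,
\begin{equation}\label{eq:finite}
\liminf_{N\to\infty}\Rp\ \ge\ \liminf_{N\to\infty}\Ra\ \ge\ \frac{K-r}{(1+\sqrt r)^2}.
\end{equation}
Furthermore, if $K$ and $N$ tend to infinity in any manner, then
\begin{equation}\label{eq:limit}
\lim\Rp=\lim\Ra=\frac{1-\mu}\mu.
\end{equation}
\end{theorem}

\begin{remark}
By (\ref{eq:ach}) and (\ref{eq:limit}), uncoded prefetching is asymptotically optimal among these codes at every memory ratio. For unrestricted codes, the results of \cite{factor2} give this conclusion for $\mu\ge1/2$, and leave a gap that approaches $2$ as $\mu\to0$.
\end{remark}

\begin{remark}
For fixed $K$, integer $r$ and large $N$, the ratio of $\Ru$ to the lower bound in (\ref{eq:finite}) is
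\begin{equation*}
1+\frac{2\sqrt r}{r+1}.
\end{equation*}
This is below $2$ for every $r\ge2$ and tends to $1$ as $r$ grows. We do not claim that (\ref{eq:finite}) is tight for finite $K$.
\end{remark}

\begin{remark}
The theorem covers all linear codes, because a file that is determined by linear functions of the database is a linear function of them. The class is much larger, however. For instance, one may run a linear code on the files together with auxiliary symbols, choose these symbols as arbitrary functions of the database, and then compress the caches and messages losslessly. The resulting entropies are not ranks, and the caches need not split across files. The decoders still have the form $u(x)-v(z)$.
\end{remark}

Theorem \ref{th:main} is a consequence of the following converse, which makes no assumption on the code.

\begin{theorem}\label{th:conv}
For every $K$, $\theta>0$ and $q>1$, there is a constant $\Gamma=\Gamma(K,\theta,q)$ with the following property. Every code with $K$ users, $N$ files of $F$ bits, error $\epsilon$ and defect $\Delta$ satisfies
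\begin{equation}\label{eq:conv}
\bar R\ \ge\ \frac\theta{\theta+1}\left(\frac{K+\theta}{q^2(r+\theta)}-1\right)-\frac{K\Delta}{(q-1)\theta}-K\left(\frac\Gamma N+\epsilon+\frac1F\right).
\end{equation}
\end{theorem}

\begin{remark}
The constant $\Gamma$ is given explicitly in Appendix \ref{app:layers}. It does not depend on $N$, $F$ or the code. It grows quickly with $K$, and we have not tried to optimize it.
\end{remark}

Theorem \ref{th:conv} also shows that the characterization is robust. We say that a code \emph{reads $L$ files} if every decoder has the form $g_{\bd,k}(x,z)=\tilde g_{\bd,k}(u_{\bd,k}(x),z)$, where $u_{\bd,k}$ takes at most $2^{LF}$ values. Both $u_{\bd,k}$ and $\tilde g_{\bd,k}$ are otherwise arbitrary.

\begin{theorem}\label{th:robust}
Fix $K$, $\mu\in(0,1)$ and $\Delta_0\ge0$. Every sequence of codes with $N\to\infty$, $F\to\infty$, $\epsilon\to0$ and $\limsup\Delta\le\Delta_0$ satisfies
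\begin{equation}\label{eq:robust}
\liminf\bar R\ \ge\ \frac{1-\mu-5\max\{\Delta_0^{1/3},\,r^{-1/2}\}}\mu.
\end{equation}
In particular, if the codes read $L\ge1-\mu$ files, then (\ref{eq:robust}) holds with $\Delta_0=L-1+\mu$.
\end{theorem}

\begin{remark}
Suppose that $\mu\le1/2$, that $r$ is large, and that a sequence of codes as above beats $(1-\mu)/\mu$ by a fixed factor. By (\ref{eq:robust}), its defect cannot fall below a positive constant that depends only on that factor. The case $L=1$ describes receivers that keep only one file's worth of the broadcast, selected without looking at their caches. For such receivers the rate is at least $(1-o(1))/\mu$ as $\mu\to0$ and $r\to\infty$, even if the rest of the decoding is not rectangular.
\end{remark}

We prove Theorem \ref{th:main} in Section \ref{sec:char}, Theorem \ref{th:conv} in Section \ref{sec:conv}, and Theorem \ref{th:robust} in Appendix \ref{app:robust}.

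\section{Proof of Theorem \ref{th:main}}\label{sec:char}

In this section we assume Theorem \ref{th:conv}.

\subsection{Proof of inequality (\ref{eq:finite})}

We first show that rectangular decoders have a vanishing defect. Fix $\bd$, $k$ and a file value $w$. The distinct nonempty acceptance sets for $w$ are disjoint sets of cache values, so there are at most $2^{MF}$ of them. Hence, given $W_{d_k}$, the variable $P_{\bd,k}$ takes at most $2^{MF}+1$ values.

When user $k$ decodes correctly, $P_{\bd,k}$ is the unique acceptance set for $W_{d_k}$ that contains $Z_k$. It can therefore be guessed from $(Z_k,W_{d_k})$ with error probability at most $\epsilon$. Fano's inequality gives
\begin{equation}
\Delta\le\frac{1+\epsilon(MF+1)}F\le\frac2F+\epsilon N.
\end{equation}
Substitute this into (\ref{eq:conv}), and let $F\to\infty$ and then $\epsilon\to0$. We obtain
\begin{equation}
\Ra\ge\frac\theta{\theta+1}\left(\frac{K+\theta}{q^2(r+\theta)}-1\right)-\frac{K\Gamma}N.
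\end{equation}
Now let $N\to\infty$ and then $q\to1$. This yields
\begin{equation}
\liminf_{N\to\infty}\Ra\ge\frac\theta{\theta+1}\cdot\frac{K-r}{r+\theta}=\frac{K-r}{r+1+\theta+r/\theta}.
\end{equation}
The choice $\theta=\sqrt r$ proves (\ref{eq:finite}).

\subsection{Proof of equation (\ref{eq:limit})}

The upper bound is (\ref{eq:ach}). For the lower bound, fix $K_0$ and consider a code with $K\ge K_0$ users. Freeze the requests of the last $K-K_0$ users at the values that minimize the conditional average rate. What remains is a code for $K_0$ users with the same caches, decoders and error bound, and with no larger average rate. Thus $\Ra$ is nondecreasing in $K$, and (\ref{eq:finite}) gives
\begin{equation}
\liminf_{K,N\to\infty}\Ra\ge\frac{K_0(1-\mu)}{(1+\sqrt{K_0\mu})^2}.
\end{equation}
The right side tends to $(1-\mu)/\mu$ as $K_0\to\infty$. This completes the proof of Theorem \ref{th:main}.

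\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

We begin with the notion that replaces ``the number of users who cache a bit''.

\begin{definition}\label{def:stable}
A random variable $G$, jointly distributed with $T$, is \emph{$\tau$-stable} if every random variable $V$ jointly distributed with $(G,T)$ satisfies
\begin{equation}\label{eq:stable}
\sum_{k=1}^KI(V;Z_k\mid G)\le\tau\,I(V;T\mid G).
\end{equation}
\end{definition}

In words, once $G$ is known, no further information about the database is stored more than $\tau$ times. We say that $G$ \emph{determines} $Y$ if $Y$ is a function of $G$.

Fix $\theta>0$ and $q>1$. Let $m\ge1$ be the smallest integer with $\theta q^m\ge K+\theta$, and define
\begin{equation}
\sigma_i=\theta q^{m-i}\quad(0\le i\le m),\qquad\eta=\epsilon+\frac1F.
\end{equation}
The numbers $\sigma_i-\theta$ decrease from at least $K$ to $0$. They are the redundancy levels of the layers.

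The proof rests on three lemmas. The first constructs the layers. It also shows that stability can be restored after any $K$ files are revealed, at a cost that does not grow with $N$.

\begin{lemma}\label{lem:layers}
There is a constant $\Gamma=\Gamma(K,\theta,q)$ such that the following holds for every placement. There exist random variables $U_0,\dots,U_m$, and random variables $G_{i,S}$ for $0\le i\le m$ and $S\subseteq[N]$ with $|S|\le K$, all jointly distributed with $T$, with these properties.
\begin{enumerate}
\item[(a)] $U_0$ is constant and $U_m$ determines $T$. For $0\le i<m$, the variable $U_{i+1}$ determines $U_i$, and
\begin{equation}\label{eq:slopes}
(\sigma_{i+1}-\theta)\,I(U_{i+1};T\mid U_i)\le\sum_{k=1}^KI(U_{i+1};Z_k\mid U_i)\le(\sigma_i-\theta)\,I(U_{i+1};T\mid U_i).
\end{equation}
\item[(b)] $G_{i,S}$ determines $U_i$, $W_S$, and every $G_{i',S'}$ with $i'\le i$ and $S'\subseteq S$.
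\item[(c)] $G_{i,S}$ is $(q\sigma_i-\theta)$-stable.
\item[(d)] $I(G_{i,S};T\mid U_i)\le\Gamma$.
\end{enumerate}
\end{lemma}

The second lemma is the key step. When a layer is revealed, it bounds the total loss of entropy in the acceptance sets by $\tau$ times the loss of entropy in the message.

\begin{lemma}\label{lem:peel}
Fix $\bd$ and $D\subseteq[K]$. Suppose that $G$ is $\tau$-stable and determines $W_{d_k}$ for every $k\in D$, and that $G'$ determines $G$. Then
\begin{equation}
\sum_{k\in D}\big[H(P_{\bd,k}\mid G)-H(P_{\bd,k}\mid G')\big]\le\tau\big[H(X_{\bd}\mid G)-H(X_{\bd}\mid G')\big]+\sum_{k\in D}H(P_{\bd,k}\mid Z_k,W_{d_k}).
\end{equation}
\end{lemma}

The third lemma expresses the decoding requirement in terms of acceptance sets.

\begin{lemma}\label{lem:dec}
Fix $\bd$ and $k$. Suppose that $G$ determines both $W_{d_k}$ and $G^-$. Then
\begin{equation}
H(P_{\bd,k}\mid G)\ge H(W_{d_k}\mid Z_k,G^-)-\big[H(X_{\bd}\mid G^-)-H(X_{\bd}\mid G)\big]-\eta.
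\end{equation}
\end{lemma}

These lemmas are proved in Appendices \ref{app:layers}, \ref{app:peel} and \ref{app:dec}. The rest of the argument has three steps. Step 1 averages Lemmas \ref{lem:peel} and \ref{lem:dec} over the demands and over the set of users whose files are revealed. Step 2 averages over the size of this set. Step 3 adds up the layers and uses the memory constraint.

\subsection{Step 1: Averaging over demands and users}

For $D\subseteq[K]$, write $\bd(D)=\{d_k\mid k\in D\}$. For $0\le j\le K$, let $D$ be a uniformly random $j$-element subset of $[K]$, independent of the uniformly random demand $\bd$. Define
\begin{align}
\rho_i(j)&=\E_{\bd,D}\big[H(X_{\bd}\mid G_{i,\bd(D)})\big],\\
p_i(j)&=\E_{\bd,D}\Big[\sum_{k\in D}H(P_{\bd,k}\mid G_{i,\bd(D)})\Big],\\
B_i&=\sum_{k=1}^KH(T\mid Z_k,U_i).
\end{align}
Since $G_{m,S}$ and $U_m$ determine $T$, we have $\rho_m(j)=p_m(j)=B_m=0$. Also, $\rho_0(j)\le\bar R$.

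By parts (b) and (c) of Lemma \ref{lem:layers}, we may apply Lemma \ref{lem:peel} with $G=G_{i,\bd(D)}$, $G'=G_{i+1,\bd(D)}$ and $\tau=q\sigma_i-\theta$. Taking expectations gives, for $0\le i<m$,
\begin{equation}\label{eq:step}
p_i(j)-p_{i+1}(j)\le(q\sigma_i-\theta)\big(\rho_i(j)-\rho_{i+1}(j)\big)+K\Delta.
\end{equation}

Next, let $j\ge1$ and $k\in D$. We apply Lemma \ref{lem:dec} with $G=G_{i,\bd(D)}$ and $G^-=G_{i,\bd(D\setminus\{k\})}$. The choice of $G^-$ does not depend on $d_k$. Averaging over $d_k$ alone, we get
\begin{align}
\frac1N\sum_{n=1}^NH(W_n\mid Z_k,G^-)&\ge\frac1NH(T\mid Z_k,G^-)\nonumber\\
&=\frac1N\big[H(T\mid Z_k,U_i)-I(G^-;T\mid Z_k,U_i)\big]\nonumber\\
&\ge\frac1N\big[H(T\mid Z_k,U_i)-\Gamma\big].\label{eq:fresh}
\end{align}
The equality holds because $G^-$ determines $U_i$. For the last line, note that $Z_k$ is a function of $T$, so that $I(G^-;T\mid Z_k,U_i)\le I(G^-;T\mid U_i)\le\Gamma$ by Lemma \ref{lem:layers}(d).

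If $k$ is chosen uniformly from $D$, then $k$ is uniform on $[K]$, and $D\setminus\{k\}$ is a uniformly random set of size $j-1$. Hence Lemma \ref{lem:dec} and (\ref{eq:fresh}) give
\begin{equation}\label{eq:need}
p_i(j)\ge j\left(\frac{B_i}{KN}-\frac\Gamma N-\eta\right)-j\big(\rho_i(j-1)-\rho_i(j)\big).
\end{equation}

\subsection{Step 2: Averaging over the number of revealed files}

We want $j$ to be close to $K$, so that most users contribute to (\ref{eq:need}). We also want $j$ to be spread out, so that the last term of (\ref{eq:need}) is small on average. Let $\pi_0,\dots,\pi_K$ be the probability distribution defined by
\begin{equation}
(j+1)\pi_{j+1}=(j+\theta)\pi_j\qquad(0\le j<K).
\end{equation}
Shifting the index of summation shows that every sequence $y_0,\dots,y_K$ satisfies
\begin{equation}\label{eq:weights}
\sum_{j=1}^Kj\pi_j(y_{j-1}-y_j)=\theta\sum_{j=0}^K\pi_jy_j-(K+\theta)\pi_Ky_K.
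\end{equation}
Taking $y_j=1$ gives $(K+\theta)\pi_K=\theta$. Taking $y_j=j$ then gives
\begin{equation}\label{eq:mean}
\sum_{j=0}^Kj\pi_j=\frac{\theta K}{\theta+1}.
\end{equation}

Define
\begin{equation}
\bar\rho_i=\sum_{j=0}^K\pi_j\rho_i(j),\qquad\Phi_i=\sum_{j=0}^K\pi_jp_i(j)+\theta\bar\rho_i.
\end{equation}
Multiply (\ref{eq:need}) by $\pi_j$ and sum over $j\ge1$, noting that $p_i(0)=0$. By (\ref{eq:weights}) with $y_j=\rho_i(j)\ge0$, the last terms of (\ref{eq:need}) subtract at most $\theta\bar\rho_i$ in total. Together with (\ref{eq:mean}), this yields
\begin{equation}\label{eq:philow}
\Phi_i\ge\frac\theta{\theta+1}\left(\frac{B_i}N-\frac{K\Gamma}N-K\eta\right).
\end{equation}
Averaging (\ref{eq:step}) with the same weights, and adding $\theta(\bar\rho_i-\bar\rho_{i+1})$ to both sides, gives
\begin{equation}\label{eq:phistep}
\Phi_i-\Phi_{i+1}\le q\sigma_i(\bar\rho_i-\bar\rho_{i+1})+K\Delta.
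\end{equation}

\subsection{Step 3: Summing over the layers}

Let $c_i=1/(q\sigma_i)$ for $0\le i<m$, and let $c_{-1}=0$. This sequence is increasing, and
\begin{equation}
c_{m-1}\le\frac1\theta,\qquad\sum_{i=0}^{m-1}c_i\le\frac1{(q-1)\theta}.
\end{equation}
We use (\ref{eq:phistep}), the equalities $\bar\rho_m=\Phi_m=0$, and summation by parts:
\begin{align}
\bar R\ge\bar\rho_0=\sum_{i=0}^{m-1}(\bar\rho_i-\bar\rho_{i+1})
&\ge\sum_{i=0}^{m-1}c_i(\Phi_i-\Phi_{i+1})-\frac{K\Delta}{(q-1)\theta}\nonumber\\
&=\sum_{i=0}^{m-1}(c_i-c_{i-1})\Phi_i-\frac{K\Delta}{(q-1)\theta}.
\end{align}
The coefficients $c_i-c_{i-1}$ are nonnegative and sum to $c_{m-1}\le1/\theta$. We may therefore insert (\ref{eq:philow}). Summing by parts again, with $B_m=0$, we obtain
\begin{equation}\label{eq:almost}
\bar R\ge\frac\theta{\theta+1}\cdot\frac1N\sum_{i=0}^{m-1}c_i(B_i-B_{i+1})-\frac{K\Delta}{(q-1)\theta}-K\left(\frac\Gamma N+\eta\right).
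\end{equation}

It remains to bound the sum in (\ref{eq:almost}). Let $\lambda_i=I(U_{i+1};T\mid U_i)/N$ be the fraction of the database in layer $i$. By Lemma \ref{lem:layers}(a), the $\lambda_i$ sum to $1$. Since each cache is a function of $T$, we have $B_i=KH(T\mid U_i)-\sum_kH(Z_k\mid U_i)$. The upper bound in (\ref{eq:slopes}) then gives
\begin{equation}\label{eq:B}
\frac{B_i-B_{i+1}}N=K\lambda_i-\frac1N\sum_{k=1}^KI(U_{i+1};Z_k\mid U_i)\ge(K+\theta-\sigma_i)\lambda_i.
\end{equation}
Summing the lower bound in (\ref{eq:slopes}) over $i$ gives
\begin{equation}
\sum_{i=0}^{m-1}(\sigma_{i+1}-\theta)\lambda_i\le\frac1N\sum_{k=1}^KH(Z_k)\le r.
\end{equation}
Because $\sigma_i=q\sigma_{i+1}$, this means that $\sum_i\lambda_i\sigma_i\le q(r+\theta)$. By (\ref{eq:B}) and the convexity of $\sigma\mapsto1/\sigma$,
\begin{equation}
\frac1N\sum_{i=0}^{m-1}c_i(B_i-B_{i+1})\ge\frac{K+\theta}q\sum_{i=0}^{m-1}\frac{\lambda_i}{\sigma_i}-\frac1q\ge\frac{K+\theta}{q^2(r+\theta)}-1.
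\end{equation}
Substituting this into (\ref{eq:almost}) gives (\ref{eq:conv}), which completes the proof of Theorem \ref{th:conv}.

\section{Conclusion}

We determined the peak and average rate-memory tradeoff of large cache networks under arbitrary placement and delivery, for users whose decoders are rectangular. In this setting the factor of $2$ disappears, and uncoded prefetching is asymptotically optimal. Two questions remain. One is whether $(1+\sqrt r)^2$ in (\ref{eq:finite}) can be replaced by $r+1$. The other is whether the penalty in Theorem \ref{th:conv} can be removed, which would settle the large-network tradeoff for all codes. That penalty enters the proof only through Lemma \ref{lem:peel}.

\appendices

\section{Proof of Lemma \ref{lem:layers}}\label{app:layers}

We first show that any random variable can be enlarged to a stable one.

\begin{lemma}\label{lem:closure}
Let $A$ be jointly distributed with $T$, and let $\tau\ge0$. There is a random variable $V$, generated by a channel with input $(A,T)$, such that $(A,V)$ is $\tau$-stable and
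\begin{equation}\label{eq:gain}
\sum_{k=1}^KI(V;Z_k\mid A)\ge\tau I(V;T\mid A).
\end{equation}
\end{lemma}

\begin{proof}
For a distribution $\nu$ of the database, let $\varphi(\nu)=\sum_kH_\nu(Z_k)-\tau H_\nu(T)$. Denote by $\nu_A$ and $\nu_{A,V}$ the conditional distributions of $T$ given $A$ and given $(A,V)$. Then
\begin{equation}
J(V):=\sum_{k=1}^KI(V;Z_k\mid A)-\tau I(V;T\mid A)=\E[\varphi(\nu_A)]-\E[\varphi(\nu_{A,V})].
\end{equation}
For each value $a$ of $A$, choosing the channel amounts to writing $\nu_a$ as a finite mixture of distributions. The function $\varphi$ is continuous on a compact simplex, so the convex hull of its graph is compact. Hence some finite mixture representing $\nu_a$ minimizes the average of $\varphi$. Choosing such a mixture for each $a$ gives a variable $V$ that maximizes $J$.

Comparison with a constant variable gives $J(V)\ge0$, which is (\ref{eq:gain}). For any $V'$ jointly distributed with $(A,V,T)$, maximality gives $J((V,V'))\le J(V)$. By the chain rule, this is (\ref{eq:stable}) for $G=(A,V)$ and the variable $V'$.
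\end{proof}

Each time we use Lemma \ref{lem:closure}, we run its channel with new independent randomness. Thus $V$ is conditionally independent of all previously constructed variables given $(A,T)$.

\subsection{The variables $U_i$}

Let $U_0$ be constant. It is $(\sigma_0-\theta)$-stable, because $\sigma_0-\theta\ge K$ and $I(V;Z_k)\le I(V;T)$ for every $V$ and $k$. For $1\le i<m$, let $U_i=(U_{i-1},V)$, where $V$ is given by Lemma \ref{lem:closure} with $A=U_{i-1}$ and $\tau=\sigma_i-\theta$. Finally, let $U_m=(U_{m-1},T)$. This variable is $0$-stable, and $\sigma_m-\theta=0$.

Each $U_i$ is therefore $(\sigma_i-\theta)$-stable, which gives the upper bound in (\ref{eq:slopes}). The lower bound is (\ref{eq:gain}) for $i<m-1$, and is trivial for $i=m-1$. This proves (a).

\subsection{The variables $G_{i,S}$}

Call a pair $v=(i,S)$ a node, and call $i+|S|$ its height. Write $(i',S')<(i,S)$ if $i'\le i$, $S'\subseteq S$, and the two nodes differ. After all the $U_i$ have been constructed, process the nodes in order of increasing height. At the node $v=(i,S)$, put
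\begin{equation}
A_v=\big(U_i,\ W_S,\ (V_{v'})_{v'<v}\big).
\end{equation}
Let $V_v$ be given by Lemma \ref{lem:closure} with $A=A_v$ and $\tau=q\sigma_i-\theta$, and let $G_v=(A_v,V_v)$. Properties (b) and (c) hold by construction.

To prove (d), define
\begin{equation}
a_v=I(A_v;T\mid U_i),\qquad e_v=I(V_v;T\mid A_v),
\end{equation}
so that $I(G_v;T\mid U_i)=a_v+e_v$. We bound each of these two quantities in terms of earlier ones.

First, expand $a_v$ by the chain rule, starting with $W_S$ and continuing with the variables $V_{v'}$, $v'<v$, in the order of their construction. The term for $W_S$ is at most $|S|\le K$. The term for $v'$ is $I(V_{v'};T\mid C)$, where $C$ consists of $U_i$, $W_S$ and the earlier variables in the expansion. The variable $C$ determines $A_{v'}$, and $V_{v'}$ is conditionally independent of $C$ given $(A_{v'},T)$. Therefore
\begin{equation}
I(V_{v'};T\mid C)\le I(V_{v'};T,C\mid A_{v'})=e_{v'}.
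\end{equation}
It follows that
\begin{equation}\label{eq:a}
a_v\le K+\sum_{v'<v}e_{v'}.
\end{equation}

Second, we use (\ref{eq:gain}), the chain rule, and the $(\sigma_i-\theta)$-stability of $U_i$, in this order:
\begin{equation}
(q\sigma_i-\theta)e_v\le\sum_{k=1}^KI(V_v;Z_k\mid A_v)\le\sum_{k=1}^KI(G_v;Z_k\mid U_i)\le(\sigma_i-\theta)(a_v+e_v).
\end{equation}
Rearranging gives $(q-1)\sigma_ie_v\le\sigma_ia_v$. With $\beta=q/(q-1)$, this implies
\begin{equation}\label{eq:e}
a_v+e_v\le\beta a_v.
\end{equation}

Every node has at most $\Lambda=(m+1)2^K$ nodes below it, and $K\le\Lambda$. We claim that $a_v+e_v\le(2\beta\Lambda)^{h+1}$ for each node $v$ of height $h$. Indeed, the nodes below $v$ have smaller height. By induction and (\ref{eq:a}),
\begin{equation}
a_v\le\Lambda+\Lambda(2\beta\Lambda)^h\le2\Lambda(2\beta\Lambda)^h,
\end{equation}
and (\ref{eq:e}) proves the claim. Since heights are at most $m+K$, property (d) holds with
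\begin{equation}
\Gamma=\left(\frac{q\,(m+1)\,2^{K+1}}{q-1}\right)^{m+K+1}.
\end{equation}
This completes the proof of Lemma \ref{lem:layers}.

\section{Proof of Lemma \ref{lem:peel}}\label{app:peel}

We use the following construction from \cite{zy}. Given random variables $Y$ and $C$, a \emph{copy of $Y$ over $C$} is a new variable $Y'$, drawn from the conditional distribution of $Y$ given $C$ with independent randomness. The pairs $(Y',C)$ and $(Y,C)$ have the same distribution, and $Y'$ is conditionally independent of all existing variables given $C$.

Write $X=X_{\bd}$ and $P_k=P_{\bd,k}$, and let $V$ be a copy of $G'$ over $(X,G)$. The message $X$ is a function of $T$, and $V$ is conditionally independent of $T$ given $(X,G)$. Hence
\begin{equation}\label{eq:cost}
I(V;T\mid G)=I(V;X\mid G)=I(G';X\mid G)=H(X\mid G)-H(X\mid G').
\end{equation}

Let $k\in D$. The variable $P_k$ is a function of $(X,W_{d_k})$, and so it is a function of $(X,G)$. Thus $(P_k,G,V)$ and $(P_k,G,G')$ have the same distribution. It follows that
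\begin{align}
H(P_k\mid G)-H(P_k\mid G')&=I(P_k;G'\mid G)=I(P_k;V\mid G)\nonumber\\
&\le I(Z_k;V\mid G)+H(P_k\mid Z_k,G)\nonumber\\
&\le I(Z_k;V\mid G)+H(P_k\mid Z_k,W_{d_k}).\label{eq:user}
\end{align}
The same variable $V$ appears in (\ref{eq:user}) for every $k\in D$. Since $G$ is $\tau$-stable,
\begin{equation}
\sum_{k\in D}I(Z_k;V\mid G)\le\sum_{k=1}^KI(Z_k;V\mid G)\le\tau I(V;T\mid G).
\end{equation}
Summing (\ref{eq:user}) over $k\in D$ and applying (\ref{eq:cost}) proves the lemma.

\section{Proof of Lemma \ref{lem:dec}}\label{app:dec}

Write $X=X_{\bd}$, $Z=Z_k$, $W=W_{d_k}$, $P=P_{\bd,k}$ and $g=g_{\bd,k}$. Let $X'$ be a copy of $X$ over $(P,G)$, as defined in Appendix \ref{app:peel}.

Because $G$ determines $W$, the triples $(X',P,W)$ and $(X,P,W)$ have the same distribution. Hence $A_g(X',W)=P$ with probability one. Consequently, with probability one,
\begin{equation}
g(X',Z)=W\iff Z\in P\iff g(X,Z)=W.
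\end{equation}
So the user decodes from $X'$ with error probability at most $\epsilon$, and Fano's inequality gives $H(W\mid X',Z)\le\eta$. Since $G$ determines both $W$ and $G^-$,
\begin{align}
H(W\mid Z,G^-)-\eta&\le I(W;X'\mid Z,G^-)\nonumber\\
&\le I(G,Z;X'\mid G^-)\nonumber\\
&=I(G;X'\mid G^-)+I(Z;X'\mid G).\label{eq:two}
\end{align}
The pairs $(X',G)$ and $(X,G)$ have the same distribution, so the first term in (\ref{eq:two}) equals $H(X\mid G^-)-H(X\mid G)$. The variables $X'$ and $Z$ are conditionally independent given $(P,G)$, so the second term satisfies
\begin{equation}
I(Z;X'\mid G)\le I(P;X'\mid G)+I(Z;X'\mid P,G)\le H(P\mid G).
\end{equation}
Substituting both into (\ref{eq:two}) proves the lemma.

\section{Proof of Theorem \ref{th:robust}}\label{app:robust}

Let $\gamma=\max\{\Delta_0^{1/3},r^{-1/2}\}$ and $y=(1-\mu-3\gamma)/\mu$. We must show that $\liminf\bar R\ge y-2\gamma/\mu$. This is trivial if $y\le0$, so assume $y>0$.

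Apply Theorem \ref{th:conv} with $\theta=\gamma r$ and $q=1+\gamma$. Since $(1+\gamma)^{-3}\ge1-3\gamma$,
\begin{equation}
\frac{K+\theta}{q^2(r+\theta)}-1\ge\frac1{(1+\gamma)^3\mu}-1\ge y.
\end{equation}
Using $y\le1/\mu$ and $\gamma^2r\ge1$, we have
\begin{equation}
\frac\theta{\theta+1}\,y\ge y-\frac1{\mu\gamma r}\ge y-\frac\gamma\mu.
\end{equation}
The penalty term satisfies
\begin{equation}
\frac{K\Delta_0}{(q-1)\theta}=\frac{\Delta_0}{\gamma^2\mu}\le\frac\gamma\mu.
\end{equation}
The last term of (\ref{eq:conv}) tends to zero along the sequence of codes. This proves (\ref{eq:robust}).

Now suppose that a code reads $L$ files, and let $Y=u_{\bd,k}(X_{\bd})$. The acceptance set $P_{\bd,k}$ is a function of $(Y,W_{d_k})$, and Fano's inequality gives $H(W_{d_k}\mid Y,Z_k)\le\epsilon+1/F$. Hence
\begin{align}
H(P_{\bd,k}\mid Z_k,W_{d_k})&\le H(Y\mid Z_k,W_{d_k})\nonumber\\
&=H(Y\mid Z_k)+H(W_{d_k}\mid Y,Z_k)-H(W_{d_k}\mid Z_k)\nonumber\\
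&\le L+\epsilon+\frac1F-H(W_{d_k}\mid Z_k).
\end{align}
The average of $H(W_{d_k}\mid Z_k)$ over $d_k$ is at least $H(T\mid Z_k)/N\ge1-\mu$. Therefore $\Delta\le L-1+\mu+\epsilon+1/F$, which proves the last statement of the theorem.

\end{document}
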